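\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Percolation, local isoperimetry and nearest-neighbor tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Teixeira: on a graph of polynomial growth that satisfies a local isoperimetric inequality of dimension $d>1$, site percolation with $p$ close to one has a unique infinite cluster, and finite clusters are unlikely to be large.
We explore the boundary of a cluster by always jumping to its nearest unvisited vertex.
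By the pigeonhole principle these jumps have bounded geometric mean, so there are only exponentially many possible explorations, and a union bound concludes.
The proof needs neither renormalization nor an auxiliary random process.
It gives the tail $\exp(-cv^{(d-1)/d})$ for the volume of finite clusters, and it extends to dependent percolation.

\medskip\noindent\emph{Math. Subject Classification:} 60K35, 82B43, 05C10.
\end{abstract}

\section{Introduction}

The classical proof that percolation occurs on $\mathbb{Z}^2$ is the argument of Peierls \cite{Pei36}.
A large finite cluster is surrounded by a long closed path, and there are only exponentially many paths of a given length.
On a general graph the boundary of a cluster may be widely scattered, and it is not clear what should be counted.

Let $G=(V,\mathcal{E})$ be an infinite, connected, locally finite graph.
Declare each vertex open with probability $p$ and closed otherwise, independently.
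We write $\mathcal{C}_x$ for the open cluster of $x$, and $p_c$ for the supremum of the $p$ for which all clusters are almost surely finite.
Benjamini and Schramm \cite{BS96} asked whether $p_c<1$ as soon as $G$ has isoperimetric dimension larger than one.
Teixeira \cite{Tei16} proved this, together with uniqueness of the infinite cluster, under the following two conditions.

\begin{definition}
The \emph{volume upper bound} $\mathcal{V}_u(d_u,c_u)$ holds if each ball $B(x,r)$ with $r\geq1$ has at most $c_ur^{d_u}$ vertices.
\end{definition}

\begin{definition}
For $A\subseteq B\subseteq V$, let $\partial_BA$ be the set of edges between $A$ and $B\setminus A$.
The \emph{local isoperimetric inequality} $\mathcal{L}(d_i,c_i)$ holds if
\begin{equation}
  |\partial_BA|\geq c_i|A|^{\theta},\qquad\text{where }\theta=\frac{d_i-1}{d_i},
\end{equation}
whenever $B$ is a ball of radius at least one, $A\subseteq B$ and $|A|\leq|B|/2$.
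\end{definition}

Our aim is a short, self-contained proof of the main result of \cite{Tei16}, in the following sharper form.

\begin{theorem}\label{t:bernoulli}
Let $G$ satisfy $\mathcal{L}(d_i,c_i)$ and $\mathcal{V}_u(d_u,c_u)$ with $d_i,d_u>1$.
There are $p_*<1$ and $c,c'>0$, depending only on $d_i,c_i,d_u,c_u$, such that for all $p>p_*$ there is almost surely exactly one infinite open cluster, and
\begin{equation}\label{e:tail}
  \sup_{x\in V}\PP[v<|\mathcal{C}_x|<\infty]\leq c\exp(-c'v^{\theta})\qquad\text{for all }v\geq1.
\end{equation}
In particular, $p_c<1$.
\end{theorem}

Theorem~1.4 of \cite{Tei16} has, in place of \eqref{e:tail}, the bound $o(v^{-\chi})$ for any given $\chi>0$ and $p$ close enough to one.
This follows from \eqref{e:tail}, with the same $p_*$ for every $\chi$.

\subsection{Dependent percolation}

The proof also covers the dependent models of \cite{Tei16}.
Let $\PP$ now be any law on $\{0,1\}^V$, where $1$ stands for open.

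\begin{definition}\label{d:decouple}
The \emph{decoupling inequality} $\mathcal{D}(\alpha,c_\alpha)$ holds if, for all $x\in V$ and $r\geq1$,
\begin{equation}\label{e:decouple}
  \PP[\mathcal{G}\cap\mathcal{G}']\leq\big(\PP[\mathcal{G}]+c_\alpha r^{-\alpha}\big)\,\PP[\mathcal{G}']
\end{equation}
whenever $\mathcal{G}$ and $\mathcal{G}'$ are decreasing events, determined by the vertices of $B(x,r)$ and of $V\setminus B(x,2r)$ respectively.
\end{definition}

\begin{definition}
The \emph{volume lower bound} $\mathcal{V}_l(d_l,c_l)$ holds if each ball $B(x,r)$ with $r\geq1$ has at least $c_lr^{d_l}$ vertices.
\end{definition}

\begin{theorem}\label{t:dependent}
Let $G$ satisfy $\mathcal{L}(d_i,c_i)$, $\mathcal{V}_u(d_u,c_u)$ and $\mathcal{V}_l(d_l,c_l)$ with $d_i>1$ and $d_u,d_l\geq1$.
Let $\PP$ satisfy $\mathcal{D}(\alpha,c_\alpha)$ with
\begin{equation}\label{e:alpha}
  \alpha>\gamma d_u-d_l,\qquad\text{where }\gamma=1\vee\frac{d_i(d_u-1)}{d_i-1}.
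\end{equation}
There are $p_*<1$ and $c,c'>0$, depending only on the eight parameters in these hypotheses, with the following property.
If $\inf_x\PP[x\text{ is open}]>p_*$, then there is almost surely exactly one infinite open cluster, and \eqref{e:tail} holds.
\end{theorem}

This is Theorem~1.9 of \cite{Tei16}, with the same range of $\alpha$ and a stronger tail bound.

\begin{remark}
Definition~1.7 of the arXiv version of \cite{Tei16} has $\PP[\mathcal{G}]\PP[\mathcal{G}']+c_\alpha r^{-\alpha}$ on the right of \eqref{e:decouple}.
The inequality that is applied there, in Lemma~4.2, is \eqref{e:decouple}, and this is also the form adopted in \cite{CT18}.
The correction is necessary: with the additive error term, the tail bound claimed in that theorem is false.
See Remark~\ref{r:questions}(a).
\end{remark}

\subsection{Previously known results}

Kozma \cite{Koz07} answered the question of Benjamini and Schramm for planar graphs of polynomial growth, by counting cutsets as paths in the dual graph.
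The proof in \cite{Tei16} is a multi-scale renormalization.
It shows that a separation event forces many separation events at the previous scale, using max-flow min-cut and a random covering, and it then glues open paths across all scales.
Candellero and Teixeira \cite{CT18} adapted this scheme to roughly transitive graphs.

Without a growth assumption, $p_c<1$ was proved for bounded degree and dimension $d>4$ in \cite{DGRSY20}, and for bond percolation and $d>2$ in \cite{EST25}.
The case $d>1$ was settled in 2026 in the notes \cite{Cut26a,Cut26b}, which we know through the account of Hartarsky, Severo and Teixeira \cite{HST26}.
That proof runs a version of Karger's random contraction algorithm on a finite graph.
It counts edge cutsets by bounding from below the probability that a given one survives all the contractions.
The paper \cite{HST26} extends the method to weighted graphs and records surface-order decay for independent bond percolation.

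As far as $p_c<1$ is concerned, these recent results are more general than Theorem~\ref{t:bernoulli}.
In the setting of \cite{Tei16}, we replace the random algorithm and its analysis by one application of the pigeonhole principle, made directly on the infinite graph.
Our argument treats finite and infinite boundaries alike, so a single estimate gives existence, uniqueness and the tail bound.

\subsection{Idea of the proof}

Consider the closed vertices that separate a large cluster from an infinite component of its complement.
A ball of radius $t$ around one of them meets both sides in about $t$ vertices or more.
By local isoperimetry it contains at least $ct^\theta$ of these closed vertices.

Now visit them one at a time, always jumping to the nearest one not yet visited.
A jump longer than $2t$ occurs only when all those within distance $2t$ have been used up.
So among $n$ jumps at most $n/(ct^\theta)$ are that long, and the product of the $n$ jump lengths is at most exponential in $n$.
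Polynomial growth leaves only exponentially many such sequences.
They take the place of the closed paths in Peierls' argument.

Several ingredients have precedents.
That local isoperimetry forces many obstacles is the idea behind Lemma~3.4 of \cite{Tei16}.
That the long steps of a nearest-neighbor tour start far from each other is the key to the analysis of this travelling salesman heuristic by Rosenkrantz, Stearns and Lewis \cite{RSL77}.
Measuring the entropy of a disconnected contour by the logarithms of its gaps goes back to Fr\"ohlich and Spencer \cite{FS82}.
For Theorem~\ref{t:dependent} we pave $G$ with a maximal separated set, as in \cite{CT18}.

Section~\ref{s:notation} contains the isoperimetric estimate, and Section~\ref{s:tours} constructs and counts the tours.
The theorems are proved in Section~\ref{s:proofs}, and Section~\ref{s:questions} collects some remarks.

\section{Notation and preliminary results}\label{s:notation}

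We write $d(x,y)$ for the graph distance, $B(x,r)=\{y:d(x,y)\leq r\}$ for real $r\geq0$, and $\partial A=\partial_VA$.
Connectedness and components of a set of vertices refer to the subgraph it induces.
From now on $G$ satisfies $\mathcal{L}(d_i,c_i)$ and $\mathcal{V}_u(d_u,c_u)$ with $d_i>1$, so that $0<\theta<1$.
Taking $r=1$ in the volume bound shows that all degrees are at most $c_u$.

\begin{definition}
Let $m\geq1$ be an integer, $C\subseteq V$ a connected set with $m\leq|C|\leq\infty$, and $D$ an infinite component of $V\setminus C$.
The set $\Pi$ of vertices of $D$ that have a neighbor in $C$ is called an \emph{$m$-interface}.
\end{definition}

Every edge from $D$ to $V\setminus D$ ends in $C$, and therefore starts in $\Pi$.
Since $G$ is connected, $\Pi$ is not empty.

\begin{lemma}\label{l:interface}
Let $\Pi$ be an $m$-interface, $z\in\Pi$, $t\in[1,m]$ and $B=B(z,t)$.
There is a set $A\subseteq B$ with $t/2\leq|A|\leq|B|/2$ such that every edge of $\partial_BA$ has an endpoint in $\Pi$.
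Consequently,
\begin{equation}\label{e:interface}
  |\Pi\cap B(z,t)|\geq c_0t^\theta,\qquad\text{where }c_0=\frac{c_i}{2c_u}.
\end{equation}
\end{lemma}

\begin{proof}
Each of $C$ and $D$ is connected, has at least $\lfloor t\rfloor$ vertices and meets $B(z,1)$.
So each has at least $\lfloor t\rfloor\geq t/2$ vertices in $B$.
Take $A$ to be the smaller of $B\cap D$ and $B\setminus D$.
The edges of $\partial_BA$ join $D$ to its complement, so each has an endpoint in $\Pi\cap B$.
Hence $c_u|\Pi\cap B|\geq|\partial_BA|\geq c_i(t/2)^\theta$.
\end{proof}

\section{Thick sets and tours}\label{s:tours}

This section is deterministic.
Fix a real $\rho\geq1$, which serves as a unit of length, and an integer $n\geq1$.
Put $H=3e^{1/\theta}$.

\begin{definition}
A set $S\subseteq V$ is \emph{$(\rho,n)$-thick} if
\begin{equation}
  |S\cap B(y,\rho k^{1/\theta})|>k\qquad\text{for all }y\in S\text{ and }k=1,\dots,n.
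\end{equation}
A \emph{$(\rho,n)$-tour} is a sequence of distinct vertices $x_0,\dots,x_n$ such that
\begin{equation}\label{e:tour}
  \prod_{i=0}^{n-1}\big\lceil d(x_i,x_{i+1})/\rho\big\rceil\leq H^n.
\end{equation}
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}\label{l:greedy}
If $S$ is $(\rho,n)$-thick, then every $x_0\in S$ is the start of a $(\rho,n)$-tour in $S$.
\end{lemma}

\begin{proof}
Thickness gives $|S|>n$.
For $i=0,\dots,n-1$, let $x_{i+1}$ be a point of $S\setminus\{x_0,\dots,x_i\}$ closest to $x_i$, and put $\ell_i=d(x_i,x_{i+1})$.

Fix $j\in\{1,\dots,n\}$ and set $k=\lfloor n/j\rfloor$ and $t=\rho k^{1/\theta}$.
Call $i$ \emph{long} if $\ell_i>2t$.
For long $i$, the choice of $x_{i+1}$ means that
\[
  S\cap B(x_i,2t)\subseteq\{x_0,\dots,x_i\}.
\]
All later points are thus farther than $2t$ from $x_i$, so the balls $B(x_i,t)$ with $i$ long are disjoint.
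Each of them contains at least $k+1>n/j$ points of $S$, all among the $n$ points $x_0,\dots,x_{n-1}$.
So fewer than $j$ indices are long.

This shows that the $j$-th largest of the $\ell_i$ is at most $2\rho(n/j)^{1/\theta}$.
Since $\lceil2u\rceil\leq3u$ for $u\geq1$ and $n^n\leq e^nn!$, the product in \eqref{e:tour} is at most
\[
  \prod_{j=1}^n3(n/j)^{1/\theta}=3^n(n^n/n!)^{1/\theta}\leq H^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:count}
Suppose that $N\subseteq V$ satisfies $|N\cap B(x,\rho h)|\leq Mh^{d_u}$ for all $x\in V$ and all integers $h\geq1$.
Then at most $(c_1M)^n$ of the $(\rho,n)$-tours in $N$ start at a given vertex, where $c_1=2H^{d_u+2}$.
\end{lemma}

\begin{proof}
Prescribe the positive integers $h_i=\lceil d(x_i,x_{i+1})/\rho\rceil$, subject to $\prod_ih_i\leq H^n$.
The number of tours with these values is at most
\[
  \prod_iMh_i^{d_u}\leq(MH^{d_u+2})^n\prod_ih_i^{-2}.
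\]
Now sum over the $h_i$, using $\sum_{h\geq1}h^{-2}<2$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

Let $\mathcal{W}(z,m)$ be the event that $z$ belongs to an $m$-interface all of whose vertices are closed.
For both theorems we will find a constant $\rho\geq1$ such that
\begin{equation}\label{e:key}
  \PP[\mathcal{W}(z,m)]\leq2^{-n},\quad\text{where }n=\lfloor(m/\rho)^\theta\rfloor,\quad\text{for all }z\in V,\ m\geq1.
\end{equation}
The case $n=0$ is trivial, so we assume $n\geq1$ when proving this.
We will cover $\mathcal{W}(z,m)$ by finitely many cylinder events, so its measurability plays no role.

\begin{proof}[Proof of Theorem~\ref{t:bernoulli}]
Fix $\rho\geq1$ with $c_0\rho^\theta>1$.
For $1\leq k\leq n$ we have $\rho k^{1/\theta}\in[1,m]$, so by \eqref{e:interface} every $m$-interface is $(\rho,n)$-thick.
By Lemma~\ref{l:greedy}, on $\mathcal{W}(z,m)$ some $(\rho,n)$-tour starting at $z$ consists of closed vertices.
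Lemma~\ref{l:count} applies with $N=V$ and $M=c_u\rho^{d_u}$, and a union bound gives
\[
  \PP[\mathcal{W}(z,m)]\leq\big(c_1M(1-p)\big)^n.
\]
Thus \eqref{e:key} holds for all $p>p_*=1-1/(2c_1M)$, and the next lemma completes the proof.
\end{proof}

\begin{lemma}\label{l:conclude}
Under any law $\PP$ that satisfies \eqref{e:key}, there is almost surely exactly one infinite open cluster.
Moreover \eqref{e:tail} holds, with $c,c'$ depending only on $\rho,\theta,d_u,c_u$.
\end{lemma}

\begin{proof}
Call a connected set $C$ \emph{sealed} if all its neighbors in $V\setminus C$ are closed.
Open clusters are sealed, and an interface built from a sealed set is closed.

\emph{Tail bound.}
Let $\mathcal{F}(x,m)$ be the event that $x$ lies in a sealed set $C$ with exactly $m$ vertices.
As $G$ is connected and locally finite, $V\setminus C$ has finitely many components, so one of them is infinite.
The resulting $m$-interface lies in $B(x,m)$.
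Therefore
\begin{equation}\label{e:sealed}
  \sum_{m>v}\PP[\mathcal{F}(x,m)]\leq\sum_{m>v}c_um^{d_u}\,2^{1-(m/\rho)^\theta}\leq c\exp(-c'v^\theta),
\end{equation}
which implies \eqref{e:tail}.

\emph{Existence.}
Suppose that all open clusters are finite.
For each integer $v\geq1$, the union of $B(x,v)$ and the open clusters meeting $B(x,v+1)$ is then a finite sealed set with more than $v$ vertices.
Letting $v\to\infty$ in \eqref{e:sealed} shows that this has probability zero.

\emph{Uniqueness.}
If $C$ and $C'$ are distinct infinite open clusters, then $C'$ lies in an infinite component $D$ of $V\setminus C$.
The pair $C,D$ gives a closed set that is an $m$-interface for every $m$.
So $\bigcap_m\mathcal{W}(z,m)$ occurs for one of the countably many $z\in V$, which has probability zero by \eqref{e:key}.
\end{proof}

Theorem~\ref{t:bernoulli} is now proved.
In the dependent case we run the same tour through well separated points near the interface.
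To see that these form a thick set, we need a variant of \eqref{e:interface}.

\begin{lemma}\label{l:cover}
In the setting of Lemma~\ref{l:interface}, every finite set $U\supseteq\Pi\cap B$ satisfies $|\partial U|\geq c_i(t/4)^\theta$.
\end{lemma}

\begin{proof}
If $|U|\geq t/4$, apply $\mathcal{L}(d_i,c_i)$ to $U$ in a sufficiently large ball.
Otherwise $A'=A\setminus U$ satisfies $t/4\leq|A'|\leq|B|/2$.
An edge of $\partial_BA'$ with no endpoint in $U$ would lie in $\partial_BA$ and have no endpoint in $\Pi$, which is impossible.
Hence $\partial_BA'\subseteq\partial U$, and we apply $\mathcal{L}(d_i,c_i)$ to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dependent}]
Write $p=\inf_x\PP[x\text{ is open}]$ and $b=5^{d_u}c_u^2$.
Fix $c_2\geq10$ with $c_i(c_2/8)^\theta>b$.
Let $r\geq2$ be an integer, to be chosen at the end, and put $\rho=c_2r^\gamma$.

Let $N\subseteq V$ be a maximal set whose points are at mutual distances larger than $r$.
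Every vertex is within distance $r$ of $N$.
The balls $B(y,r/2)$ with $y\in N\cap B(x,\rho h)$ are disjoint and contained in $B(x,2\rho h)$.
So Lemma~\ref{l:count} applies to $N$ with
\[
  M=\frac{c_u(2\rho)^{d_u}}{c_l(r/2)^{d_l}}=c_3r^{\gamma d_u-d_l},
\]
where $c_3$ does not depend on $r$.
For $y\in N$, the $r$ edge sets $\partial B(y,s)$, $s=4r,\dots,5r-1$, are disjoint and have at most $c_u|B(y,5r)|\leq br^{d_u}$ edges in total.
We can therefore choose a ball $U_y\supseteq B(y,4r)$ with $|\partial U_y|\leq br^{d_u-1}$.

Given $z\in V$, fix $x_0\in N\cap B(z,r)$.
On $\mathcal{W}(z,m)$, let $\Pi$ be a closed $m$-interface containing $z$.
Among the points of $N$ within distance $r$ of $\Pi$, choose a maximal set $S\ni x_0$ with mutual distances larger than $3r$.
Then every point of $\Pi$ is within distance $4r$ of $S$.

We claim that $S$ is $(\rho,n)$-thick.
Let $y\in S$ and $1\leq k\leq n$, and put $t=\rho k^{1/\theta}/2\in[5r,m]$.
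Pick $z'\in\Pi\cap B(y,r)$.
Since $r+t+4r\leq2t$, the balls $U_{y'}$ with $y'\in S\cap B(y,2t)$ cover $\Pi\cap B(z',t)$.
Lemma~\ref{l:cover}, applied to their union, gives
\[
  |S\cap B(y,2t)|\cdot br^{d_u-1}\geq c_i(t/4)^\theta=c_i(c_2/8)^\theta r^{\gamma\theta}k>br^{d_u-1}k,
\]
because $\gamma\theta\geq d_u-1$.
This proves the claim.

By Lemma~\ref{l:greedy}, there is a $(\rho,n)$-tour $x_0,\dots,x_n$ in $N$, with mutual distances larger than $3r$, such that each ball $B(x_i,r)$ contains a closed vertex.
For a fixed tour with this separation, these are decreasing events of probability at most $c_ur^{d_u}(1-p)$ each.
Also $B(x_i,2r)$ is disjoint from $B(x_j,r)$ for $j\neq i$.
Applying \eqref{e:decouple} $n$ times and summing over the tours, we obtain
\[
  \PP[\mathcal{W}(z,m)]\leq\Big(c_1c_3r^{\gamma d_u-d_l}\big(c_ur^{d_u}(1-p)+c_\alpha r^{-\alpha}\big)\Big)^n.
\]
By \eqref{e:alpha} we can choose first $r$, and then $p_*<1$, so that the base on the right is at most $1/2$ for all $p>p_*$.
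This gives \eqref{e:key}, and Lemma~\ref{l:conclude} concludes.
\end{proof}

\section{Open questions and remarks}\label{s:questions}

\begin{remark}\label{r:questions}
(a) Suppose that \eqref{e:decouple} is weakened to
\begin{equation}\label{e:additive}
  \PP[\mathcal{G}\cap\mathcal{G}']\leq\PP[\mathcal{G}]\,\PP[\mathcal{G}']+c_\alpha r^{-\alpha}.
\end{equation}
Then even the tail bound $o(v^{-\chi})$ can fail.
Take $G=\mathbb{Z}^2$, where $d_i=d_u=d_l=2$ (see Remark~2.3 of \cite{Tei16}), and fix $\alpha>2$ and $\varepsilon\in(0,1)$.
Let $R\geq0$ be a random integer with $\PP[R\geq j]=\varepsilon j^{-\alpha}$ for $j\geq1$.
If $R\geq1$, close the vertices at distance exactly $R$ from the origin.
Leave all other vertices open, so that each vertex is open with probability at least $1-\varepsilon$.

If neither of the decreasing events $\mathcal{G},\mathcal{G}'$ is the whole space, then $\mathcal{G}\cap\mathcal{G}'$ requires two closed vertices at distance larger than $r$, and hence $R>r/2$.
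So \eqref{e:additive} holds with $c_\alpha=2^\alpha$, for every $\varepsilon$.
But for $R\geq1$ the cluster of the origin is $B(0,R-1)$, which has at least $R^2$ vertices.
Thus $\PP[v<|\mathcal{C}_0|<\infty]\geq\varepsilon(\sqrt v+1)^{-\alpha}$, which is not $o(v^{-\alpha/2})$, however small $\varepsilon$ is.

The example does not rule out existence and uniqueness of the infinite cluster under \eqref{e:additive} and \eqref{e:alpha}.
Neither our proof nor that of \cite{Tei16} establishes this.

\medskip
(b) Remark~5.1(a) of \cite{Tei16} asks for better tail bounds for finite clusters.
For independent percolation on $\mathbb{Z}^d$, the exponent $\theta=(d-1)/d$ in \eqref{e:tail} is the true one; see Section~8.6 of \cite{Gri99}.

\medskip
(c) Lemma~\ref{l:interface} uses only that a connected set has linearly many vertices in a ball.
The two sides of an interface are often much larger.
It would be interesting to know how far this observation can lower the threshold in \eqref{e:alpha}.
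\end{remark}

\begin{thebibliography}{DGRSY20}

\bibitem[BS96]{BS96}
I.~Benjamini and O.~Schramm.
Percolation beyond $\mathbb{Z}^d$, many questions and a few answers.
\emph{Electron. Comm. Probab.} 1 (1996), 71--82.

\bibitem[CT18]{CT18}
E.~Candellero and A.~Teixeira.
Percolation and isoperimetry on roughly transitive graphs.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1507.07765.

\bibitem[Cut26a]{Cut26a}
\emph{Isoperimetric dimension $>1$ implies $p_c<1$.}
2026. Cited after \cite{HST26}, where the proof is attributed to an AI.

\bibitem[Cut26b]{Cut26b}
\emph{Addendum to ``Isoperimetric dimension $>1$ implies $p_c<1$'': More careful bookkeeping.}
2026. Cited after \cite{HST26}.

\bibitem[DGRSY20]{DGRSY20}
H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin.
Existence of phase transition for percolation using the Gaussian free field.
\emph{Duke Math. J.} 169 (2020), 3539--3563.

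\bibitem[EST25]{EST25}
P.~Easo, F.~Severo and V.~Tassion.
Counting minimal cutsets and $p_c<1$.
\emph{Forum Math. Pi} (2025). arXiv:2412.04539.

\bibitem[FS82]{FS82}
J.~Fr\"ohlich and T.~Spencer.
The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy.
\emph{Comm. Math. Phys.} 84 (1982), 87--101.

\bibitem[Gri99]{Gri99}
G.~Grimmett.
\emph{Percolation}, second edition. Springer, 1999.

\bibitem[HST26]{HST26}
I.~Hartarsky, F.~Severo and A.~Teixeira.
Weighted isoperimetry implies percolation.
arXiv:2609.07768, 2026.

\bibitem[Koz07]{Koz07}
G.~Kozma.
Percolation, perimetry, planarity.
\emph{Rev. Mat. Iberoam.} 23 (2007), 671--676.

\bibitem[Pei36]{Pei36}
R.~Peierls.
On Ising's model of ferromagnetism.
\emph{Proc. Cambridge Philos. Soc.} 32 (1936), 477--481.

\bibitem[RSL77]{RSL77}
D.~J.~Rosenkrantz, R.~E.~Stearns and P.~M.~Lewis II.
An analysis of several heuristics for the traveling salesman problem.
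\emph{SIAM J. Comput.} 6 (1977), 563--581.

\bibitem[Tei16]{Tei16}
A.~Teixeira.
Percolation and local isoperimetric inequalities.
\emph{Probab. Theory Related Fields} 165 (2016), 963--984.
Statement numbers refer to arXiv:1409.5923.

\end{thebibliography}

\end{document}
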